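\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\jaw}{jaw}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\DR}{DR}
\newcommand{\Cont}{\mathbf{C}}
\newcommand{\Desc}{\mathbf{D}}

\title{A short proof of the bijection between Tamari intervals and extended fighting fish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duchi and Henriet found an explicit bijection from Tamari intervals to extended fighting fish. It sends synchronized intervals to ordinary fighting fish, and the area of the fish is the size of the interval plus the length of its longest chain. We give a short, self-contained proof of this theorem that decomposes neither fish nor intervals. It rests on one condition on lattice walks. This condition is invariant under two local moves that account for all the gluing rules, and it is also the comparability criterion of the Tamari order. The statement on the area follows by computing the effect of a single rotation.
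\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Fighting fish, due to Duchi, Guerrini, Rinaldi and Schaeffer~\cite{ff}, are branching surfaces grown from a square cell by three gluing rules. They are equinumerous with several classical families, and direct bijections now relate them to non-separable planar maps~\cite{DHmaps} and to left ternary trees~\cite{EFP}. Another such family is that of synchronized Tamari intervals~\cite{FPR}. To reach all Tamari intervals, which were counted by Chapoton~\cite{cha06}, Duchi and Henriet~\cite{FPSAC22,DH} added triangular cells to the model and obtained \emph{extended fighting fish}. Their main theorem reads the boundary of such a fish on the two Dyck paths of an interval, and identifies its area, up to a shift, with the Tamari distance of~\cite{BPR}.

The proof in~\cite{DH}, which is the only one we know, is recursive. It establishes a decomposition of fish by an analysis of cut-edges in the surface, and matches it with the decompositions of intervals from~\cite{BMFPR} and~\cite{FPR}. It takes from Pons~\cite{Pons} the behavior of the distance under these decompositions, which is proved there with interval-posets. A further induction then turns the recursive bijection into the explicit one.

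In this paper we prove the same theorem without any of these ingredients. We describe the boundary words of fish by a condition on their walks (Theorem~\ref{thm:fish}). The point is that every gluing rule amounts to inserting or deleting one marked point of the walk, or to doing one after the other, and that the condition is insensitive to this. Read on two plane trees, the same condition says that they form a Tamari interval (Proposition~\ref{prop:tamari}). The bijection and its statistics follow (Theorem~\ref{thm:main}). The only outside tools are the textbook encodings of plane trees.

The map and the statements of Section~\ref{sec4} belong to Duchi and Henriet. The comparability criterion is a form of the bracket vector criterion of Huang and Tamari~\cite{HT}; compare also the flawed pairs of Fang, Fusy and Nadeau~\cite{FFN}. Depths in the upper tree are used to encode intervals in~\cite{FPR,Fang}. Our computation of the distance has the same plan as that of Pons~\cite{Pons}, namely a statistic that every rotation lowers and that a leftmost rotation lowers by one. A formula of the same kind, a sum of differences along the edges of a forest, is proved by Chau et al.~\cite{stable}. What is new, to our knowledge, is the argument by local moves of Subsection~\ref{subsec2.2}, and the direct matching of the area with the statistic of Subsection~\ref{subsec3.2}.

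\section{Extended fighting fish}\label{sec2}

\subsection{Fish as words}\label{subsec2.1}

As in~\cite{DH}, a fish is given by its boundary word. We read a word as a walk from the origin, with steps
\[
E=(1,0),\quad N=(0,1),\quad W=(-1,0),\quad S=(0,-1),\quad V=(-1,1).
\]

\begin{definition}
A \emph{fighting fish} is a word grown from $ENWS$ by any number of replacements of factors
\[
W\to NWS\ \ (\text{upper gluing}),\qquad N\to ENW\ \ (\text{lower gluing}),\qquad WN\to NW\ \ (\text{double gluing}).
\]
An \emph{extended fighting fish} is a fighting fish in which some factors $WN$, possibly none, have been replaced by $V$. By convention, the \emph{empty fish} $\varepsilon=EVS$ belongs to both classes.
\end{definition}

The \emph{size} of a fish $F$ is $|F|_E+|F|_N-1$. Its \emph{jaw length} $\jaw(F)$ is the length of its initial run of letters $E$. Its \emph{area} is its number of square cells, that is, one more than the number of gluings used to grow it. The empty fish is given jaw length and area $0$. The \emph{conjugate} $\Conj(F)$ is obtained by reading $F$ backwards and exchanging $E\leftrightarrow S$ and $N\leftrightarrow W$.

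If $y(s)$ denotes the ordinate at which a step $s$ of $F$ starts, then
\begin{equation}\label{eq:area}
\area(F)=\sum_{s\text{ a step }W\text{ or }V}y(s)\;-\sum_{s\text{ a step }E}y(s).
\end{equation}
Indeed, the right-hand side is $0$ for $\varepsilon$ and $1$ for $ENWS$, each gluing increases it by $1$, and $WN\to V$ leaves it unchanged.

\subsection{A characterization by local moves}\label{subsec2.2}

For integers $c,e\geq0$ with $ce=0$, we define the \emph{block}
\[
B(c,e)=\begin{cases}
E^{c-1}N&\text{if }c\geq1,\\
WS^{e-1}&\text{if }e\geq1,\\
V&\text{if }c=e=0.
\end{cases}
\]
In all three cases its displacement is $(c-1,1-e)$. A \emph{block word} is a word
\[
F=E\,B(c_0,e_0)\,B(c_1,e_1)\cdots B(c_n,e_n)\,S,\qquad n\geq 0.
\]
This factorization is unique: apart from the first and last letters, each $E$ belongs to the block of the next $N$, and each $S$ to the block of the previous $W$. The \emph{joints} of $F$ are the points $z_k=(x_k,y_k)$, $0\leq k\leq n+1$, at which the blocks begin and end:
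\begin{equation}\label{eq:joints}
z_0=(1,0),\qquad z_{k+1}=z_k+(c_k-1,\,1-e_k).
\end{equation}
We write $i\lhd j$ when $i<j$ and $x_k\geq x_i$ for all $i\leq k\leq j$.

\begin{definition}
A block word is \emph{admissible} if its joints satisfy:
\begin{itemize}
\item[\textup{(A1)}] $x_0,\dots,x_n\geq1$ and $z_{n+1}=(0,1)$;
\item[\textup{(A2)}] $y_i<y_j$ whenever $i\lhd j$.
\end{itemize}
\end{definition}

Under (A1) we have $0\lhd j$ for $1\leq j\leq n$, so the two conditions imply
\begin{equation}\label{eq:positive}
y_1,\dots,y_{n+1}\geq1.
\end{equation}

We use two ways of \emph{splitting} a block into two blocks with the same total displacement:
\[
\text{(a)}\quad B(c,e)\ \longrightarrow\ E^cN\cdot WS^e,\qquad\qquad
\text{(b)}\quad V\ \longrightarrow\ W\cdot N.
\]
Splitting (a) is a lower gluing if $c\geq1$, an upper gluing if $e\geq1$, and the replacement $V\to NW$ if $c=e=0$.

\begin{prop}\label{prop:split}
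Let $F'$ be obtained from a block word $F$ by one splitting. If $F'$ is admissible, then so is $F$. The converse holds, except when \textup{(b)} is applied to $F=\varepsilon$.
\end{prop}

\begin{proof}
We number the joints as in $F'$. Those of $F$ are all of them but one, say $z_m$. Both splittings have $x_m\geq x_{m+1}$, so deleting $z_m$ does not affect the relation $\lhd$ between the other joints. Hence the conditions (A1) and (A2) for $F$ are exactly the conditions for $F'$ that do not involve $m$. This proves the first claim. For the converse, we assume that $F$ is admissible and check the conditions that involve $m$.
\begin{itemize}
\item[(a)] We have $x_m\geq x_{m-1}\geq1$. No $j$ satisfies $m\lhd j$, since $x_{m+1}<x_m$. If $i\lhd m$, then $i=m-1$ or $i\lhd m-1$, so $y_i\leq y_{m-1}<y_m$.
\item[(b)] Here $z_{m-1}=z_m+(1,0)$ and $z_{m+1}=z_m+(0,1)$. If $z_{m+1}$ were the last joint, we would have $y_{m-1}=0$, and~\eqref{eq:positive} would force $F=\varepsilon$. So $x_m=x_{m+1}\geq1$. If $i\lhd m$, then $i\neq m-1$, so $i\lhd m-1$ and $y_i<y_{m-1}=y_m$. If $m\lhd j$, then $j=m+1$ or $m+1\lhd j$, so $y_m<y_{m+1}\leq y_j$.\qedhere
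\end{itemize}
\end{proof}

\begin{thm}\label{thm:fish}
The extended fighting fish are exactly the admissible words.
\end{thm}

\begin{proof}
The words $\varepsilon$ and $ENWS$ are admissible. In a block word, every $N$ ends a block and every $W$ begins one, so every lower or upper gluing is a splitting (a). A factor $WN$ consists of two whole blocks, so replacing it by $V$ undoes a splitting (b). A double gluing is this replacement followed by the splitting $V\to NW$. By Proposition~\ref{prop:split}, every extended fighting fish is therefore admissible.

Conversely, applying (b) to each $V$ of an admissible word other than $\varepsilon$ gives an admissible word without $V$. So it suffices to show that an admissible word $F$ without $V$ can be grown from $ENWS$. We use induction on the length and, for a given length, on the lexicographic order, with $W$ before $N$.

The first block of $F$ ends with $N$ because $y_1>y_0$, and the last one begins with $W$ because $x_{n+1}<x_n$. Hence some two consecutive blocks, going from $z_k$ to $z_{k+2}$, have the form $E^cN\cdot WS^e$. If $c$ and $e$ were both positive, we would have $k\lhd k+2$ and $y_{k+2}\leq y_k$, contrary to (A2). So $ce=0$, and $F$ comes by a splitting (a) from a word $G$, which is admissible by Proposition~\ref{prop:split}.
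\begin{itemize}
\item If $(c,e)\neq(0,0)$, then $G$ is shorter than $F$ and has no $V$. The induction hypothesis applies to $G$, and $F$ comes from $G$ by a lower or upper gluing.
\item If $(c,e)=(0,0)$, then $G$ has a single $V$. If $G=\varepsilon$, then $F=ENWS$. Otherwise, replacing this $V$ by $WN$ gives an admissible word without $V$, as long as $F$ and lexicographically smaller. The induction hypothesis applies to that word, and $F$ comes from it by a double gluing.\qedhere
\end{itemize}
\end{proof}

For example, the block word
\begin{equation}\label{eq:example}
E\cdot EEN\cdot N\cdot W\cdot V\cdot WSS\cdot S
\end{equation}
has joints $(1,0),(3,1),(3,2),(2,2),(1,3),(0,1)$. Its only relations are $0\lhd1,2,3,4$ and $1\lhd2$, so it is admissible. It is thus an extended fighting fish, of size $4$ and, by~\eqref{eq:area}, of area $7$.

\section{Tamari intervals}\label{sec3}

\subsection{Dyck paths and plane trees}\label{subsec3.1}

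A \emph{Dyck path} of size $n$ is a word with $n$ letters $u$ and $n$ letters $d$ in which no prefix has more letters $d$ than $u$. A \emph{rotation} replaces a factor $d\,uRd$, where $R$ is a Dyck path, by $uRd\,d$. We write $P\preceq Q$ if $Q$ can be reached from $P$ by rotations, and then call $I=[P,Q]$ a \emph{Tamari interval}. Its \emph{Tamari distance} $\dist(I)$ is the largest number of steps in a strictly increasing chain from $P$ to $Q$, or equivalently in a sequence of rotations from $P$ to $Q$.

We identify a Dyck path $P$ with the plane tree whose contour it describes. The vertices are numbered $0,\dots,n$ in preorder, so that the $k$-th letter $u$ enters the vertex $k$. We write $i<_Pj$ if $i$ is a proper ancestor of $j$. The proper descendants of $i$ are consecutive integers starting from $i+1$.

The \emph{contact vector} $\Cont(P)=(c_0(P),\dots,c_n(P))$ lists the numbers of children of the vertices. Equivalently, $c_k(P)$ counts the non-initial contacts of the longest Dyck factor that follows the $k$-th letter $u$ (of $P$ itself if $k=0$). The \emph{descent vector} $\Desc(Q)=(d_0(Q),\dots,d_n(Q))$ is defined by
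\[
Q=d^{e_0}\,u\,d^{e_1}\cdots u\,d^{e_n},\qquad e_k=d_{n-k}(Q).
\]
An interval $[P,Q]$ is \emph{synchronized} if $c_k(P)$ and $c_k(Q)$ vanish for the same indices $k$. We denote by $\Val(P)$ and $\DR(P)$ the numbers of factors $du$ and $uu$ of $P$; their sum is $n-1$ when $n\geq1$. The \emph{conjugation} of Dyck paths fixes the empty path and satisfies $\Conj(P_1uP_2d)=\Conj(P_2)\,u\Conj(P_1)\,d$ for all Dyck paths $P_1,P_2$.

Given any nonnegative integers $c_0,\dots,c_n$ and $e_0,\dots,e_n$, define the points $(x_k,y_k)$ by~\eqref{eq:joints} and the relation $\lhd$ as before. We need two standard facts.
\begin{itemize}
\item[(F1)] \emph{There is a path $P$ with $c_k(P)=c_k$ for all $k$ if and only if $x_0,\dots,x_n\geq1$ and $x_{n+1}=0$. It is then unique, and $i<_Pj$ if and only if $i\lhd j$.}

This is the \L ukasiewicz encoding~\cite[Section I.5]{FS}. In a preorder traversal, $x_k$ is the size of the stack of waiting vertices just before $k$ is visited, and the subtree of $i$ is finished when this size first falls below $x_i$.
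\item[(F2)] \emph{The word $Q=d^{e_0}ud^{e_1}\cdots ud^{e_n}$ is a Dyck path if and only if $y_1,\dots,y_n\geq1$ and $y_{n+1}=1$. Then $y_k$ is the depth of the vertex $k$ in $Q$, for $0\leq k\leq n$.}

Indeed, the height of $Q$ is $y_k$ just before the run $d^{e_k}$ and $y_{k+1}-1$ just after it.
\end{itemize}

\subsection{Comparability and distance}\label{subsec3.2}

\begin{prop}\label{prop:tamari}
Let $P$ and $Q$ be Dyck paths of size $n$, and let $y_k$ be the depth of $k$ in $Q$. Then $P\preceq Q$ if and only if $y_i<y_j$ whenever $i<_Pj$. In that case,
\[
\dist([P,Q])+n=\sum_{k=0}^n\big(1-c_k(P)\big)\,y_k.
\]
\end{prop}

\begin{proof}
Write $P\subseteq Q$ if $i<_Pj$ implies $i<_Qj$. This is equivalent to the stated condition. Indeed, the proper descendants of $i$ in $P$ form a range $i+1,\dots,j$, and such a range descends from $i$ in $Q$ exactly when all its vertices are deeper than $i$ in $Q$.

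Fix $Q$ and call $\alpha(P)$ the sum in the statement. If $p(j)$ is the parent of $j$ in $P$, then
\[
\alpha(P)=\sum_{j=1}^n\big(y_j-y_{p(j)}\big).
\]
Thus $\alpha(Q)=n$, and $\alpha(P)\geq n$ whenever $P\subseteq Q$.

On the tree, a rotation takes two consecutive children $i<j$ of a vertex $p$ and makes $j$, with its subtree, the last child of $i$. It preserves the numbering and changes only the parent of $j$, so it lowers $\alpha$ by $y_i-y_p$. It destroys no ancestor relation, and the new ones go from $i$ to the vertices of the subtree of $j$.

Suppose that $P\preceq Q$. Every tree $R$ in a sequence of rotations from $P$ to $Q$ then satisfies $R\subseteq Q$; in particular $P\subseteq Q$. Each of these rotations has $y_i-y_p\geq1$, so $\dist([P,Q])\leq\alpha(P)-n$.

Suppose now that $P\subseteq Q$ and $P\neq Q$. Let $j$ be the smallest vertex whose parents in $P$ and in $Q$ differ, and let $p$ be its parent in $P$. As $p<_Qj$ and $p$ is not the parent of $j$ in $Q$, some child $i$ of $p$ in $Q$ satisfies $i<_Qj$. The vertices strictly between $i$ and $j$ descend from $i$ in $Q$, so none of them is a child of $p$ in $Q$. By the minimality of $j$, it follows that $i$ and $j$ are consecutive children of $p$ in $P$. Let $P'$ be the result of the corresponding rotation. Then $P'\subseteq Q$, because $i<_Qj$, and $\alpha(P')=\alpha(P)-1$, because $y_i=y_p+1$.

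Since $\alpha$ stays at least $n$, repeating this step must end at $Q$, and it does so after exactly $\alpha(P)-n$ rotations. Hence $P\preceq Q$ and $\dist([P,Q])\geq\alpha(P)-n$.
\end{proof}

\section{The bijection and applications}\label{sec4}

\subsection{From intervals to fish}\label{subsec4.1}

\begin{thm}[Duchi and Henriet~\cite{DH}]\label{thm:main}
For a Tamari interval $I=[P,Q]$ of size $n$, put $c_k=c_k(P)$ and $e_k=d_{n-k}(Q)$. Then $c_ke_k=0$ for all $k$, and
\[
\Phi(I)=E\,B(c_0,e_0)\,B(c_1,e_1)\cdots B(c_n,e_n)\,S
\]
defines a bijection from Tamari intervals of size $n$ to extended fighting fish of size $n$. It restricts to a bijection from synchronized intervals to fighting fish, and
\[
\jaw(\Phi(I))=c_0(P),\qquad\area(\Phi(I))=\dist(I)+n.
\]
\end{thm}

\begin{proof}
By (F1), (F2) and Proposition~\ref{prop:tamari}, intervals of size $n$ correspond bijectively to the sequences $(c_k,e_k)_{0\leq k\leq n}$ of pairs of nonnegative integers whose points~\eqref{eq:joints} satisfy (A1) and (A2). Here the inequalities required in (F2) are automatic, by~\eqref{eq:positive}. In such a sequence, $c_k\geq1$ gives $k\lhd k+1$, hence $y_{k+1}>y_k$ and $e_k=0$. So $\Phi$ is a well-defined bijection onto the admissible words with $n+1$ blocks. Such a word has $|F|_E+|F|_N-1=\sum_kc_k=n$, so by Theorem~\ref{thm:fish} these words are the extended fighting fish of size $n$.

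The steps $E$, $W$ and $V$ of the block $B(c_k,e_k)$ all start at ordinate $y_k$. This block therefore contributes $(1-c_k)y_k$ to~\eqref{eq:area}, while the initial $E$ contributes $0$. Proposition~\ref{prop:tamari} now gives $\area(\Phi(I))=\dist(I)+n$.

The remaining claims hold by convention for $n=0$, so let $n\geq1$. Then $\Phi(I)$ begins with $E^{c_0}N$, which gives the jaw length. Moreover $c_k(Q)>0$ if and only if $e_k=0$. So $I$ is synchronized exactly when no $k$ has $c_k=e_k=0$, that is, when $\Phi(I)$ has no $V$.
\end{proof}

For instance, $\Phi$ sends $[uuddudud,\,uuduuddd]$ to the fish~\eqref{eq:example}, and this interval has distance $7-4=3$.

The other properties of $\Phi$ given in~\cite{DH} can be read on the blocks.

\begin{prop}\label{prop:conj}
If $I=[P,Q]$ is a Tamari interval, then so is $[\Conj(Q),\Conj(P)]$, and its image under $\Phi$ is $\Conj(\Phi(I))$. If $I$ has size $n\geq1$, then
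\begin{align*}
|\Phi(I)|_E&=\Val(P)+1,&|\Phi(I)|_N&=\DR(P)+1,\\
|\Phi(I)|_W&=\Val(Q)+1,&|\Phi(I)|_S&=\DR(Q)+1.
\end{align*}
\end{prop}

\begin{proof}
Conjugation of words fixes $\varepsilon$ and $ENWS$, exchanges the upper and lower gluings, and preserves the rules $WN\to NW$ and $WN\to V$. So $\Conj(\Phi(I))$ is a fish, say $\Phi([P',Q'])$. Conjugation reverses the order of the blocks and turns $B(c,e)$ into $B(e,c)$, whence $\Cont(P')=\Desc(Q)$ and $\Desc(Q')=\Cont(P)$.

By induction, conjugation of paths is an involution and $\Desc(\Conj(R))=\Cont(R)$: for $R=R_1uR_2d$, both sides are obtained by concatenating $\Cont(R_1)$ and $\Cont(R_2)$ and adding $1$ to the first entry. Therefore $P'=\Conj(Q)$ and $Q'=\Conj(P)$.

There is one $N$ for each non-leaf vertex of $P$, and there are $\DR(P)+1$ such vertices. There is one $W$ for each leaf of $Q$, and there are $\Val(Q)+1$ of them. The two other counts follow from $|\Phi(I)|_E+|\Phi(I)|_N=|\Phi(I)|_W+|\Phi(I)|_S=n+1$.
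\end{proof}

In~\cite{DH} the map is first defined by a recursion. We do not need that recursion, but for completeness we check that $\Phi$ satisfies it. For $r=1,2$, let $I_r=[P_r,Q_r]$ be an interval, let $a_r=c_0(P_r)$, and let $G_r$ be the part of $\Phi(I_r)$ after its first block. For $1\leq i\leq a_1+1$, write $P_1=P'P''$ as a product of Dyck paths with $c_0(P'')=i-1$. The recursion sends the empty interval to $\varepsilon$, and sends the interval $I=[uP'dP''P_2,\,uQ_1dQ_2]$ to the word\footnote{For $i=a_1+1$, the word printed in Subsection~2.2 of the arXiv version of~\cite{DH} lacks the letter $N$ before $V$. We follow the description by cells given there, and the word used in its Subsection~4.1.}
\[
E^{a_2+i}N\,B(a_1+1-i,0)\,G_1G_2\ \text{ if $I_1$ is nonempty},\qquad E^{a_2+1}NW\,G_2\ \text{ otherwise.}
\]
Now the sequence $(c_k,e_k)$ of $I$ starts with $(a_2+i,0)$. It continues with the sequence of $I_1$, with its first $c$ lowered by $i-1$ and its last $e$ raised by $1$. It ends with the sequence of $I_2$ without its first pair. Writing out the blocks shows that $\Phi(I)$ is the word above.

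\subsection{The distance in terms of contacts and descents}\label{subsec4.2}

\begin{cor}[\cite{DH}]
Every Tamari interval $I=[P,Q]$ of size $n$ satisfies
\[
\dist(I)=\sum_{0\leq i<j\leq n}\big(c_i(P)-1\big)\big(1-d_{n-j}(Q)\big).
\]
\end{cor}

\begin{proof}
For fixed $i$ we have $\sum_{j>i}(1-e_j)=y_{n+1}-y_{i+1}=e_i-y_i$. Since $c_ie_i=0$ and $\sum_ie_i=n$, the right-hand side equals
\[
\sum_{i=0}^n(c_i-1)(e_i-y_i)=\sum_{i=0}^n(1-c_i)y_i-n,
\]
which is $\dist(I)$ by Proposition~\ref{prop:tamari}.
\end{proof}

\section{Final comments}\label{sec5}

The proof explains the form of $\Phi$. The abscissas of the joints of a fish are the \L ukasiewicz path of the lower tree, and their ordinates are the depths in the upper tree. The area and the distance agree, up to $n$, because both are given by the sum $\sum_k(1-c_k)y_k$.

Together with Chapoton's formula~\cite{cha06}, Theorem~\ref{thm:main} shows that there are $\frac{2}{n(n+1)}\binom{4n+1}{n-1}$ extended fighting fish of size $n\geq1$. The article~\cite{DH} also proves, with generating functions, that their average area has order $n^{5/4}$. That result is separate from the bijection, and we have not revisited it.

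\end{document}
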